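\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\DRPP}{DRPP}
\DeclareMathOperator{\PPP}{PPP}
\DeclareMathOperator{\CPPP}{CPPP}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\CFPP}{CFPP}
\DeclareMathOperator{\geo}{Geo}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hit}{\xRightarrow{\mathcal{L}(\mu)}}
\newcommand{\ret}{\xRightarrow{\mu_{B_n}}}

\title{A short proof of the limit laws for rare events\\ at all points of a countable Markov shift}
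\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansard-Tresse classified the limits of the process of visits to cylinders shrinking to an arbitrary point of a countable Markov shift with a recurrent Walters potential. The limits are Poisson or compound Poisson in finite measure. In infinite measure they are fractional Poisson, compound fractional Poisson, or renewal processes governed by a delay law. We give a short proof of the whole classification under the same hypotheses. A long cylinder is almost a renewal state, so the limit is determined by the discounted mean number of returns. One computation of this mean covers every point, in finite and infinite measure alike. We also reprove that the possible delay laws are exactly the Pareto-dominated ones.
\end{abstract}

\textbf{Keywords:} countable Markov shifts, return times, infinite ergodic theory, renewal identity, fractional Poisson process

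{\small\tableofcontents}

\section{Introduction}

\subsection{Context}

\paragraph{Visits to small sets.}
In a sufficiently chaotic probability preserving system, the rescaled times at which an orbit visits a small neighborhood of a typical point form approximately a Poisson process. Near a periodic point the visits come in clusters \cite{Hir93}. In several classes of systems, periodic points are known to be the only exceptions \cite{AFV15,FFTV16,KR12}. When the invariant measure is infinite, both the time scale and the limit laws change \cite{PSZ17,RZ20}, and the fractional Poisson process takes over the role of the Poisson process \cite{BT24}.

\paragraph{Countable Markov shifts.}
Bansard-Tresse \cite{BT25} treated every point of a topologically mixing Markov shift with a recurrent Walters potential. His proof, the only one we know of, uses three abstract convergence criteria. In finite measure it combines Zweim\"uller's criterion \cite{Zwe22} with an inducing theorem. In infinite measure it uses the criterion of \cite{BT24}, which rests on a duality between hitting and return processes. Points that eventually leave their first letter need a third criterion, proved through uniqueness for a hierarchy of fractional integral equations. Checking the criteria involves compact families of densities, an analysis of the self-overlaps of a word, and a case distinction on how often the point visits a letter.

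\paragraph{Renewal identities.}
There is an older approach to the occurrences of a word. For independent letters they form a recurrent event in Feller's sense \cite[Vol.~I, Ch.~XIII]{Feller}. Their generating function is found by separating overlapping from non-overlapping occurrences, as in the formula of Guibas and Odlyzko \cite{GO81}. Versions for Markov chains and variable length chains are in \cite{RD99,CCPP10}. In infinite ergodic theory, the corresponding identity underlies Aaronson's asymptotic renewal equation \cite[\S3.8]{Aar97}.

\subsection{Contributions}

We prove the classification of \cite{BT25} by this older approach. It consists of Theorems \ref{thm:pos} and \ref{thm:fpp}--\ref{thm:delay}, which carry the same numbers there. The proof rests on three observations.
\begin{itemize}
\item Walters' condition makes a cylinder of length $n$ a renewal state, up to a factor that tends to $1$. Successive gaps between visits are therefore asymptotically independent, and the renewal identity can be applied to the shrinking target itself.
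\item The mean number of returns can then be computed at every point. This gives one formula (Proposition \ref{prop:main}) that contains all the limit laws. It can be read in both directions, which gives the equivalence in Theorem \ref{thm:delay}.
\item The overlaps of the target, and the time needed to read it, are both controlled by one convergent series (Lemma \ref{lem:sum}). Dominated convergence replaces the case analyses.
\end{itemize}
We use no convergence criterion, inducing theorem, mixing estimate or duality theorem, and no result proved in \cite{BT24,BT25}. The inputs are the construction of the invariant measure and its normalizing sequence, which are needed to state the theorems, and textbook results.

The statements are those of \cite{BT25}. The idea of a delay after which the target is forgotten comes from \cite{RZ20,Zwe22,BT25}. The distortion bounds of Section \ref{sec:dist} are standard, and we include their proofs.

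As a complement we prove the description of the possible delay laws \cite[Propositions 5.1 and 5.2]{BT25}. We do not revisit the abstract criterion of that paper, which is no longer needed here, or the applications in its Sections 6 and 7.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} fixes the setting. Sections \ref{sec:pos} and \ref{sec:null} state the classification and the formula behind it, and Section \ref{sec:laws} describes the delay laws. The classification is proved in Appendices \ref{app:A} and \ref{app:B}. Appendix \ref{app:C} serves only Section \ref{sec:laws}.

\section{Preliminaries}\label{sec:prelim}

We write $u=e^{\pm\eps}u'$ for $e^{-\eps}u'\le u\le e^{\eps}u'$. If $0<\mu(A)<\infty$, then $\mu_A:=\mu(\cdot\cap A)/\mu(A)$ and $\mu_A(F):=\int F\dd\mu_A$.

\paragraph{Markov shifts and potentials.}
Throughout, $(\Omega,T)$ is a topologically mixing one-sided Markov shift on a finite or countable alphabet with at least two letters. An \emph{$m$-cylinder} is a non-empty set $[v_0^{m-1}]:=\{y\in\Omega: y_0^{m-1}=v_0^{m-1}\}$, where $m\ge1$. Let $\var_m f$ be the supremum of the oscillations of $f$ on $m$-cylinders, and let $S_kf:=\sum_{i<k}f\circ T^i$.

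The potential $\phi:\Omega\to\mathbb R$ is always \emph{Walters}: the numbers $W_m(\phi):=\sup_{k\ge1}\var_{k+m}S_k\phi$ are finite for $m\ge 1$ and tend to $0$. Fix a letter $v$ and put $Z_k:=\sum_{T^ky=y,\,y_0=v}e^{S_k\phi(y)}$. We assume that the Gurevich pressure $P_G(\phi):=\lim k^{-1}\log Z_k$ is finite, and that $\phi$ is \emph{recurrent}, meaning $\sum_k e^{-kP_G(\phi)}Z_k=\infty$. Let $L_\phi f(y):=\sum_{Ty'=y}e^{\phi(y')}f(y')$.

\begin{thm}[Generalized Ruelle--Perron--Frobenius theorem \cite{Sar01,Sar15}]\label{thm:rpf}
The operator $L_\phi$ has a positive eigenfunction $h$ and an eigenmeasure for the eigenvalue $e^{P_G(\phi)}$, with $\var_m\log h\le W_m(\phi)$ for all $m\ge1$. Their product $\mu$ is invariant, conservative and ergodic, and it is positive and finite on cylinders. There is a non-decreasing \emph{normalizing sequence} $(a_n)$ such that
\begin{equation}\label{eq:pde}
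\frac1{a_n}\sum_{k<n}\hT^kf\longrightarrow\int f\dd\mu\quad\text{a.e., for every }f\in L^1(\mu),
\end{equation}
where $\hT$ is the transfer operator, defined by $\int \hT f\cdot g\dd\mu=\int f\cdot g\circ T\dd\mu$.
\end{thm}

We use the everywhere defined version $\hT=L_{\phi_*}$, where $\phi_*:=\phi+\log h-\log h\circ T-P_G(\phi)$. With $\eps_m:=3W_m(\phi)$, we have
\begin{equation}\label{eq:walters}
\var_{k+m}S_k\phi_*\le\eps_m\quad(k\ge0,\ m\ge1),\qquad \eps_m\downarrow0 .
\end{equation}

The potential is \emph{positive recurrent} when $\mu$ is finite. We then normalize $\mu(\Omega)=1$, take $a_n=n$ by Hurewicz's ergodic theorem \cite[\S2.2]{Aar97}, and put $\alpha=1$. Otherwise $\phi$ is \emph{null recurrent}. In that case we assume, as in \cite{BT25}, that $(a_n)\in\RV(\alpha)$ for some $0<\alpha\le1$, that is, $a(t):=a_{\lfloor t\rfloor}$ is regularly varying of index $\alpha$.

\paragraph{Returns and their scaling.}
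For a cylinder $A$ and $\ell\ge0$, put
\[
\tau^A_\ell(y):=\inf\{k\ge\ell:T^ky\in A\},\qquad r_A:=\tau_1^A .
\]
Let $r_A=r_A^{(1)}<r_A^{(2)}<\cdots$ be the positive times of visit to $A$. They are a.e.\ finite.

Let $a^{\leftarrow}(t):=\min\{k\ge1:a_k>t\}$. The scaling is $\gamma(t):=t$ in the positive recurrent case and $\gamma(t):=1/a^{\leftarrow}(1/t)$ in the null-recurrent case. Given $x\in\Omega$, set
\[
B_n:=[x_0^{n-1}],\qquad\gamma_n:=\gamma(\mu(B_n)),\qquad N_n:=\sum_{k\ge1}\delta_{\gamma_nr_{B_n}^{(k)}} .
\]
The \emph{extremal index} of $x$ is $\theta:=1-e^{S_q\phi(x)-qP_G(\phi)}$ if $x$ has prime period $q$, and $\theta:=1$ if $x$ is not periodic.

\paragraph{Point processes.}
Locally finite counting measures on $[0,\infty)$ carry the vague topology. The arrow $\ret$ denotes convergence in law under $\mu_{B_n}$ as $n\to\infty$. The arrow $\hit$ denotes convergence in law under every probability that is absolutely continuous with respect to $\mu$.

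Let $X,\widetilde X$ be random variables in $[0,\infty)$ with $\mathbb P(\widetilde X>0)>0$. The \emph{delayed renewal process} $\DRPP(X,\widetilde X)$ is $\sum_{k\ge1}\delta_{X_1+\dots+X_k}$, where the $X_i$ are independent, $X_1$ has the law of $X$, and the others have the law of $\widetilde X$. We write $\RPP(\widetilde X):=\DRPP(\widetilde X,\widetilde X)$.

\paragraph{Classical tools.}
We use the following facts.
\begin{itemize}
\item \emph{Karamata's theorem} \cite[Theorem 1.7.1]{BGT}. For $u_k\ge0$ and $b\in\RV(\rho)$ with $\rho\ge0$, one has $\sum_{k<n}u_k\sim b(n)$ if and only if $\sum_ke^{-tk}u_k\sim\Gamma(1+\rho)b(1/t)$ as $t\downarrow0$.
\item \emph{Asymptotic inversion} \cite[Theorem 1.5.12]{BGT}. One has $a^\leftarrow\in\RV(1/\alpha)$ and $a(a^\leftarrow(t))\sim t$.
\item \emph{The continuity theorem} \cite[Vol.~II, XIII.1]{Feller}. If the Laplace transforms of measures $U_n$ on $[0,\infty)$ converge on $(0,\infty)$ to a finite function $f$, then $f$ is the transform of a measure $U$ of mass $f(0+)$, and $U_n[0,t]\to U[0,t]$ at continuity points.
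\item \emph{Kac's formula} \cite[\S1.5]{Aar97}. If $\mu(\Omega)=1$, then $\int_Ar_A\dd\mu=1$ for every cylinder $A$.
\end{itemize}

\section{Limits at every point for positive recurrent potentials}\label{sec:pos}

We first name the limit processes, for all values of $\alpha$ at once.

\begin{defn}[Poisson processes and their fractional versions]\label{def:fpp}
For $\lambda>0$, let $H_\alpha(\lambda)$ have Laplace transform $\lambda/(\lambda+s^\alpha)$. Let $W_{\alpha,\theta}(\lambda)$ equal $0$ with probability $1-\theta$, and have the law of $H_\alpha(\lambda)$ otherwise. The \emph{fractional Poisson process} and its \emph{compound} version are
\[
\FPP_\alpha(\lambda):=\RPP(H_\alpha(\lambda)),\qquad
\CFPP_\alpha(\lambda,\geo(\theta)):=\DRPP(H_\alpha(\lambda),W_{\alpha,\theta}(\lambda)).
\]
Equivalently, the second gives the atoms of the first independent multiplicities with law $\theta(1-\theta)^{k-1}$, $k\ge1$. For $\alpha=1$ these are the Poisson process $\PPP(\lambda)$ and the compound Poisson process $\CPPP(\lambda,\geo(\theta))$.
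\end{defn}

\begin{thm}\label{thm:pos}
Let $\phi$ be positive recurrent and let $x\in\Omega$.
\begin{enumerate}
\item If $x$ is not periodic, then $N_n\hit\PPP(1)$ and $N_n\ret\PPP(1)$.
\item If $x$ is periodic, then $N_n\hit\CPPP(\theta,\geo(\theta))$ and $N_n\ret\RPP(W_{1,\theta}(\theta))$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec:end}, together with the next three theorems.

\section{Limits for null-recurrent potentials}\label{sec:null}

In the three theorems below, $\phi$ is null recurrent and $(a_n)\in\RV(\alpha)$ with $0<\alpha\le1$. Every point falls under at least one of them.

\begin{thm}\label{thm:fpp}
If $x$ is not periodic and some letter occurs infinitely often in $x$, then
\[
N_n\hit\FPP_\alpha(\Gamma(1+\alpha))\quad\text{and}\quad N_n\ret\FPP_\alpha(\Gamma(1+\alpha)).
\]
\end{thm}

\begin{thm}\label{thm:per}
If $x$ is periodic, then
\[
N_n\hit\CFPP_\alpha(\theta\Gamma(1+\alpha),\geo(\theta))\quad\text{and}\quad N_n\ret\RPP\big(W_{\alpha,\theta}(\theta\Gamma(1+\alpha))\big).
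\]
\end{thm}

\begin{defn}[Waiting times with a delay]\label{def:J}
Let $\nu$ be a probability on $[0,\infty)$ with Laplace transform $\widehat\nu$. We denote by $J_\alpha(\nu)$ and $\widetilde J_\alpha(\nu)$ the random variables, when they exist, whose Laplace transforms are respectively
\[
\frac{1}{\widehat\nu(s)+s^\alpha/\Gamma(1+\alpha)}\qquad\text{and}\qquad\frac{\widehat\nu(s)}{\widehat\nu(s)+s^\alpha/\Gamma(1+\alpha)} .
\]
\end{defn}

\begin{thm}\label{thm:delay}
Suppose that $x_0$ occurs finitely often in $x$, for the last time at index $j$. Let $\nu$ be a probability on $[0,\infty)$. Then
\begin{equation}\label{eq:delay}
D_n:=\gamma_n\,r_{[x_0]}\circ T^j\ret\nu
\end{equation}
if and only if
\begin{equation}\label{eq:limit}
N_n\hit\DRPP(J_\alpha(\nu),\widetilde J_\alpha(\nu))\quad\text{and}\quad N_n\ret\RPP(\widetilde J_\alpha(\nu)).
\end{equation}
\end{thm}

The proof also shows that \eqref{eq:delay} forces $J_\alpha(\nu)$ and $\widetilde J_\alpha(\nu)$ to exist, and that either half of \eqref{eq:limit} implies \eqref{eq:delay}.

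All four theorems come from the following formula. We call $\tau_n^{[x_0]}$ the \emph{delay}. For an orbit starting in $B_n$, it is the time of the first visit to $[x_0]$ after the word $x_0^{n-1}$ has been read.

\begin{prop}\label{prop:main}
Let $\phi$ be positive or null recurrent, and let $x$ be any point. Fix $s>0$ and put
\[
z_n:=e^{-s\gamma_n},\qquad\kappa:=\Gamma(1+\alpha)s^{-\alpha},\qquad w_n:=\mu_{B_n}\Big(z_n^{\tau_n^{[x_0]}}\Big).
\]
Then $\theta>0$ and, for every cylinder $C$, as $n\to\infty$,
\begin{equation}\label{eq:main}
1-\mu_{B_n}\big(z_n^{r_{B_n}}\big)=\frac{1}{\theta^{-1}+\kappa w_n}+o(1),\qquad
\mu_C\big(z_n^{r_{B_n}}\big)=\frac{\kappa}{\theta^{-1}+\kappa w_n}+o(1).
\end{equation}
\end{prop}

The denominator is asymptotically the mean number of visits to $B_n$, starting from $B_n$, when a visit at time $k$ has weight $z_n^k$. The visits before time $n$ contribute $\theta^{-1}$. The later ones contribute $\kappa$, as they would from a fixed initial law, multiplied by the discount $w_n$ due to the delay. The proof is in Section \ref{sec:formula}.

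\section{The possible delay laws}\label{sec:laws}

Put $\sigma:=\sin(\pi\alpha)/(\pi\alpha)$, and let $\Pi_\alpha$ be the measure on $(0,\infty)$ with Pareto tail $\Pi_\alpha(t,\infty)=\sigma t^{-\alpha}$. Let $\mathcal G_\alpha$ be the set of probabilities $\nu$ on $[0,\infty)$ such that $\nu\le\Pi_\alpha$ on $(0,\infty)$.

\begin{prop}\label{prop:dom}
If \eqref{eq:delay} holds, then $\nu\in\mathcal G_\alpha$.
\end{prop}

\begin{prop}\label{prop:sharp}
Let $0<\alpha<1$, $(a_n)\in\RV(\alpha)$ and $\nu\in\mathcal G_\alpha$. There is a topologically mixing Markov shift, with a null-recurrent Walters potential and a normalizing sequence equivalent to $(a_n)$, in which \eqref{eq:delay} holds at some point.
\end{prop}

Both are proved in Appendix \ref{app:C}.

\begin{thebibliography}{99}

\bibitem{Aar97} J.~Aaronson. \emph{An introduction to infinite ergodic theory}. Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

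\bibitem{AFV15} H.~Ayta\c{c}, J.~M. Freitas, and S.~Vaienti. Laws of rare events for deterministic and random dynamical systems. \emph{Trans. Amer. Math. Soc.}, 367:8229--8278, 2015.

\bibitem{BT24} D.~Bansard-Tresse. The fractional Poisson process and other limit point processes for rare events in infinite ergodic theory. arXiv:2411.19337, 2024.

\bibitem{BT25} D.~Bansard-Tresse. Recurrence to rare events for all points in countable Markov shifts. arXiv:2512.13536, 2025.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1989.

\bibitem{CCPP10} P.~C\'enac, B.~Chauvin, F.~Paccaut, and N.~Pouyanne. Variable length Markov chains and dynamical sources. arXiv:1007.2986, 2010.

\bibitem{Feller} W.~Feller. \emph{An introduction to probability theory and its applications}. Wiley. Vol.~I, 3rd ed., 1968; Vol.~II, 2nd ed., 1971.

\bibitem{FFTV16} A.~C.~M. Freitas, J.~M. Freitas, M.~Todd, and S.~Vaienti. Rare events for the Manneville--Pomeau map. \emph{Stochastic Process. Appl.}, 126:3463--3479, 2016.

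\bibitem{GO81} L.~J. Guibas and A.~M. Odlyzko. String overlaps, pattern matching, and nontransitive games. \emph{J. Combin. Theory Ser. A}, 30:183--208, 1981.

\bibitem{Hir93} M.~Hirata. Poisson law for Axiom A diffeomorphisms. \emph{Ergodic Theory Dynam. Systems}, 13:533--556, 1993.

\bibitem{KR12} Y.~Kifer and A.~Rapaport. Poisson and compound Poisson approximations in a nonconventional setup. arXiv:1211.5238, 2012.

\bibitem{PSZ17} F.~P\`ene, B.~Saussol, and R.~Zweim\"uller. Return- and hitting-time limits for rare events of null-recurrent Markov maps. \emph{Ergodic Theory Dynam. Systems}, 37:244--276, 2017.

\bibitem{RZ20} S.~Rechberger and R.~Zweim\"uller. Return- and hitting-time distributions of small sets in infinite measure preserving systems. \emph{Ergodic Theory Dynam. Systems}, 40:2239--2273, 2020.

\bibitem{RD99} S.~Robin and J.-J. Daudin. Exact distribution of word occurrences in a random sequence of letters. \emph{J. Appl. Probab.}, 36:179--193, 1999.

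\bibitem{Sar01} O.~M. Sarig. Thermodynamic formalism for null recurrent potentials. \emph{Israel J. Math.}, 121:285--311, 2001.

\bibitem{Sar15} O.~M. Sarig. Thermodynamic formalism for countable Markov shifts. In \emph{Hyperbolic dynamics, fluctuations and large deviations}, Proc. Sympos. Pure Math. 89, pages 81--117. Amer. Math. Soc., 2015.

\bibitem{Zwe22} R.~Zweim\"uller. Hitting times and positions in rare events. \emph{Ann. H. Lebesgue}, 5:1361--1415, 2022.

\end{thebibliography}

\appendix

\section{Estimates for recurrent Markov shifts}\label{app:A}

\subsection{Bounded distortion}\label{sec:dist}

\begin{lem}\label{lem:dist}
Let $A$ be an $m$-cylinder, $k\ge0$, and $E$ a union of $(k+m)$-cylinders. For all $y,y'\in A$ and measurable $F\ge0$,
\begin{align}
\hT^k\one_E(y)&=e^{\pm\eps_m}\,\hT^k\one_E(y'),\label{eq:d1}\\
\hT^k\one_E(y)&=e^{\pm\eps_m}\,\mu(E\cap T^{-k}A)/\mu(A),\label{eq:d2}\\
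\int_{E\cap T^{-k}A}F\circ T^k\dd\mu&=e^{\pm\eps_m}\,\mu(E\cap T^{-k}A)\,\mu_A(F).\label{eq:d3}
\end{align}
\end{lem}

\begin{proof}
The same words $u$ of length $k$ can precede $y$ and $y'$. The points $uy$ and $uy'$ share $k+m$ initial letters, so both or neither lie in $E$, and \eqref{eq:walters} gives \eqref{eq:d1}. Averaging over $y'\in A$ gives \eqref{eq:d2}. Multiplying \eqref{eq:d2} by $F(y)$ and integrating over $A$ gives \eqref{eq:d3}.
\end{proof}

\begin{lem}\label{lem:sum}
For every point $x$ and letter $v$, we have $\sum_{j:\,x_j=v}\mu(B_{j+1})<\infty$. Moreover $\mu(B_n)\to0$.
\end{lem}

\begin{proof}
The shift is mixing and has at least two letters, so there are at least two first-return loops $v\cdots v$. The cylinders of distinct loops are disjoint and have positive measure. Hence there is $\delta>0$ such that each has $\mu_{[v]}$-measure at most $1-\delta$. If $j<j'$ are consecutive occurrences of $v$ in $x$, then \eqref{eq:d3} gives
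\[
\mu(B_{j+1}\setminus B_{j'+1})\ge e^{-\eps_1}\mu(B_{j+1})\big(1-\mu_{[v]}[x_j^{j'}]\big)\ge e^{-\eps_1}\delta\,\mu(B_{j+1}).
\]
So the terms of the series decrease geometrically.

Finally, $\mu(B_n)\downarrow\mu\{x\}$. This limit is $0$ by the first part if $x_0$ occurs infinitely often in $x$, and by conservativity otherwise.
\end{proof}

\subsection{Renewal estimates}

Let $A$ be a cylinder and $0<z<1$. If $k<k'$ are consecutive times at which an orbit visits $A$, then $z^k-z^{k'}=z^k(1-z^{r_A})\circ T^k$. Summing over the visits from time $\ell$ on gives
\begin{equation}\label{eq:tel}
z^{\tau_\ell^A}=\sum_{k\ge\ell}z^k\,\big(\one_A\cdot(1-z^{r_A})\big)\circ T^k .
\end{equation}
We put $c_A(z):=\int_A(1-z^{r_A})\dd\mu$.

\begin{lem}[Renewal identity]\label{lem:ren}
Let $A$ be an $m$-cylinder, $y\in A$, $\ell\ge0$, and $C$ a cylinder of length at most $\ell+m$. Then
\[
\int_Cz^{\tau_\ell^A}\dd\mu=e^{\pm\eps_m}\,c_A(z)\sum_{k\ge\ell}z^k\,\hT^k\one_C(y).
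\]
\end{lem}

\begin{proof}
By \eqref{eq:tel}, the left side equals $\sum_{k\ge\ell}z^k\int_A\hT^k\one_C\cdot(1-z^{r_A})\dd\mu$. Apply \eqref{eq:d1}.
\end{proof}

\begin{lem}[Change of cylinder]\label{lem:change}
Fix two cylinders $A$ and $A'$. As $z\uparrow1$,
\[
\int_Ez^{\tau_\ell^{A'}}\dd\mu\sim\int_Ez^{\tau_\ell^{A}}\dd\mu ,
\]
uniformly over $\ell\ge0$ and non-empty unions $E$ of $(\ell+1)$-cylinders.
\end{lem}

\begin{proof}
Let $m$ be the length of $A$. For $k\ge\ell$, the set $E_k:=E\cap\{\tau^A_\ell=k\}$ is a union of $(k+m)$-cylinders contained in $T^{-k}A$. On it, $\tau_\ell^{A'}\le k+r_{A'}\circ T^k$. By \eqref{eq:d3} with $F=1-z^{r_{A'}}$,
\[
\int_{E_k}z^{\tau_\ell^{A'}}\dd\mu\ge z^k\mu(E_k)\Big(1-e^{\eps_m}\mu_A(1-z^{r_{A'}})\Big).
\]
The last factor does not depend on $k$, $\ell$ or $E$, and it tends to $1$ because $r_{A'}<\infty$ a.e. Sum over $k$, then exchange $A$ and $A'$.
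\end{proof}

\section{Proofs of the results of Sections \ref{sec:pos} and \ref{sec:null}}\label{app:B}

We keep the notation of Proposition \ref{prop:main}, and put $G_nf:=\sum_{k\ge0}z_n^k\hT^kf$. Since $\mu(B_n)\to0$, the definition of $\gamma$ gives $z_n\to1$ and $\mu(B_n)\,a(1/(s\gamma_n))\to s^{-\alpha}$.

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:formula}

We compute $G_n\one_{B_n}(x)$ and insert the result in the renewal identity.

\paragraph{Step 1: fixed cylinders.}
For every cylinder $C$ and every $y\in\Omega$,
\begin{equation}\label{eq:green}
\mu(B_n)\,G_n\one_C(y)\longrightarrow\kappa\,\mu(C).
\end{equation}
For a.e.\ $y$, this is \eqref{eq:pde} with Karamata's theorem. Given any $y$, and $m$ at least the length of $C$, the cylinder $[y_0^{m-1}]$ therefore contains a point $y'$ at which \eqref{eq:green} holds. By \eqref{eq:d1}, $G_n\one_C(y)=e^{\pm\eps_m}G_n\one_C(y')$. Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:green} at $y$.

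For a fixed $m$-cylinder $A$, Lemma \ref{lem:ren} with $C=A$ and $\ell=0$ now gives
\begin{equation}\label{eq:cap}
\mu(B_n)/c_A(z_n)=e^{\pm\eps_m}\big(\kappa+o(1)\big).
\end{equation}

\paragraph{Step 2: visits before time $n$.}
For $k<n$ we have $B_n\subset B_{k+1}$, so \eqref{eq:d2} gives
\[
\hT^k\one_{B_n}(x)\le\hT^k\one_{B_{k+1}}(x)\le\one_{\{x_k=x_0\}}\,e^{\eps_1}\mu(B_{k+1})/\mu[x_0].
\]
This bound is summable in $k$ by Lemma \ref{lem:sum}. For fixed $k$, the left side decreases to $\hT^k\one_{\{x\}}(x)$, which is $e^{S_k\phi_*(x)}$ if $T^kx=x$ and $0$ otherwise. By dominated convergence,
\begin{equation}\label{eq:short}
\sum_{k<n}z_n^k\,\hT^k\one_{B_n}(x)\longrightarrow\sum_{k\ge0:\;T^kx=x}e^{S_k\phi_*(x)}=\theta^{-1}.
\end{equation}
Indeed, if $x$ is not periodic, only $k=0$ contributes. If $x$ has prime period $q$, the series is geometric with ratio $e^{S_q\phi_*(x)}=1-\theta$, and its convergence shows that $\theta>0$.

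\paragraph{Step 3: visits from time $n$ on.}
Fix $m$. Apply Lemma \ref{lem:ren} with $A=B_m$, $C=B_n$ and $\ell=n$. Then use \eqref{eq:cap}, and Lemma \ref{lem:change} for the cylinders $B_m$ and $[x_0]$:
\[
\sum_{k\ge n}z_n^k\,\hT^k\one_{B_n}(x)
=e^{\pm\eps_m}\frac{\mu(B_n)}{c_{B_m}(z_n)}\,\mu_{B_n}\Big(z_n^{\tau_n^{B_m}}\Big)
=e^{\pm2\eps_m}\big(\kappa+o(1)\big)w_n .
\]
Since $m$ is arbitrary and $w_n\le1$, the left side is $\kappa w_n+o(1)$. Adding \eqref{eq:short}, we get
\begin{equation}\label{eq:mean}
G_n\one_{B_n}(x)=\theta^{-1}+\kappa w_n+o(1).
\end{equation}

\paragraph{Step 4: renewal at the target.}
Apply Lemma \ref{lem:ren} with $A=B_n$ and $y=x$, first to the cylinder $B_n$ with $\ell=0$, then to the fixed cylinder $C$ with $\ell=1$ and $n$ large:
\[
1=e^{\pm\eps_n}\frac{c_{B_n}(z_n)}{\mu(B_n)}\,G_n\one_{B_n}(x),\qquad
\mu_C\big(z_n^{r_{B_n}}\big)=e^{\pm\eps_n}\frac{c_{B_n}(z_n)}{\mu(B_n)}\cdot\frac{\mu(B_n)\big(G_n\one_C(x)-\one_C(x)\big)}{\mu(C)} .
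\]
Here $c_{B_n}(z_n)/\mu(B_n)=1-\mu_{B_n}(z_n^{r_{B_n}})$, and the last fraction tends to $\kappa$ by \eqref{eq:green}. With \eqref{eq:mean}, this is \eqref{eq:main}. \qed

\subsection{When the delay vanishes}

\begin{lem}\label{lem:zero}
If some letter occurs infinitely often in $x$, or if $\mu(\Omega)=1$, then $w_n\to1$.
\end{lem}

\begin{proof}
Let $v$ be a letter occurring infinitely often in $x$ if there is one, and $v=x_0$ otherwise. Put $Y:=[v]$, $I:=\{j:x_j=v\}$, $i:=\min I$ and $F_n:=\one_Y\cdot(1-z_n^{r_Y})$. Before time $n$, the points of $B_n$ visit $Y$ exactly at the times in $I$. For $n>i$, subtracting \eqref{eq:tel} with $\ell=n$ from \eqref{eq:tel} with $\ell=0$ therefore gives
\begin{equation}\label{eq:exc}
0\le z_n^i-\mu_{B_n}\Big(z_n^{\tau_n^Y}\Big)\le\sum_{j\in I,\ j<n}\mu_{B_n}(F_n\circ T^j).
\end{equation}
Since $B_n\subset B_{j+1}$, \eqref{eq:d3} yields
\[
\mu_{B_n}(F_n\circ T^j)\le\frac{e^{\eps_1}}{\mu(Y)}\cdot\frac{c_Y(z_n)}{\mu(B_n)}\cdot\mu(B_{j+1}).
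\]
The middle factor is bounded by \eqref{eq:cap}, and the last is summable over $I$ by Lemma \ref{lem:sum}.

Each fixed term of \eqref{eq:exc} tends to $0$. If $j$ has a successor $j'$ in $I$, the term equals $1-z_n^{j'-j}$ for $n>j'$. If not, then $I$ is finite, so $\mu(\Omega)=1$ and $F_n\le s\mu(B_n)\one_Yr_Y$. The term is then at most $s\int_{B_n}(\one_Yr_Y)\circ T^j\dd\mu$. This tends to $0$ because the integrand is integrable, by Kac's formula.

By dominated convergence, $\mu_{B_n}(z_n^{\tau_n^Y})\to1$. Lemma \ref{lem:change} replaces $Y$ by $[x_0]$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:pos} and \ref{thm:fpp}--\ref{thm:delay}}\label{sec:end}

It remains to pass from the first visit to the whole process.

\begin{lem}\label{lem:proc}
Let $X,\widetilde X$ take values in $[0,\infty)$, with $\mathbb P(\widetilde X>0)>0$. Suppose that $\gamma_nr_{B_n}$ converges in law to $\widetilde X$ under $\mu_{B_n}$, and to $X$ under $\mu_C$ for every cylinder $C$. Then $N_n\ret\RPP(\widetilde X)$ and $N_n\hit\DRPP(X,\widetilde X)$.
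\end{lem}

\begin{proof}
Let $R_d:=r_{B_n}^{(d)}-r_{B_n}^{(d-1)}$, with $r_{B_n}^{(0)}:=0$. Let $C$ be a cylinder of length at most $n$, either fixed or equal to $B_n$. For $k=k_1+\dots+k_d$, the set $E:=C\cap\{R_1=k_1,\dots,R_d=k_d\}$ is a union of $(k+n)$-cylinders contained in $T^{-k}B_n$. By \eqref{eq:d3},
\[
\mu(E\cap\{R_{d+1}=k'\})=e^{\pm\eps_n}\mu(E)\,\mu_{B_n}(r_{B_n}=k').
\]
By induction, the law of $(R_1,\dots,R_{d+1})$ under $\mu_C$ is within a factor $e^{\pm d\eps_n}$ of a product law. The first factor is the law of $r_{B_n}$ under $\mu_C$, and the other $d$ are its law under $\mu_{B_n}$. So $(\gamma_nR_d)_{d\ge1}$ converges in law to the gaps of the asserted renewal process.

These gaps have infinite sum a.s., and the map $(t_d)\mapsto\sum_d\delta_{t_1+\dots+t_d}$ is continuous on non-negative sequences with infinite sum. This gives the convergence of $N_n$ under $\mu_{B_n}$ and under each $\mu_C$. Finally, by martingale convergence on each $1$-cylinder, every absolutely continuous probability is a limit in total variation of convex combinations of the $\mu_C$.
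\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pos}, \ref{thm:fpp} and \ref{thm:per}]
In each case Lemma \ref{lem:zero} gives $w_n\to1$ for all $s>0$. Put $\lambda:=\theta\Gamma(1+\alpha)$. By \eqref{eq:main},
\[
\mu_C\big(e^{-s\gamma_nr_{B_n}}\big)\longrightarrow\frac{\lambda}{\lambda+s^\alpha},\qquad
\mu_{B_n}\big(e^{-s\gamma_nr_{B_n}}\big)\longrightarrow1-\theta+\theta\,\frac{\lambda}{\lambda+s^\alpha}.
\]
These are the Laplace transforms of $H_\alpha(\lambda)$ and $W_{\alpha,\theta}(\lambda)$, which coincide when $\theta=1$. The continuity theorem and Lemma \ref{lem:proc} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
The point $x$ is not periodic, so $\theta=1$. For $n>j$ we have $\tau_n^{[x_0]}=j+r_{[x_0]}\circ T^j$ on $B_n$, so $w_n=z_n^j\,\mu_{B_n}(e^{-sD_n})$. Hence \eqref{eq:delay} holds if and only if $w_n\to\widehat\nu(s)$ for all $s>0$.

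If it holds, then by \eqref{eq:main} the Laplace transforms of $\gamma_nr_{B_n}$ under $\mu_C$ and $\mu_{B_n}$ converge to the two functions of Definition \ref{def:J}. Both functions tend to $1$ as $s\downarrow0$, and the second is less than $1$ for $s>0$. The continuity theorem and Lemma \ref{lem:proc} give \eqref{eq:limit}.

Conversely, the position of the first atom is a continuous function of a counting measure on $[0,\infty)$. Either half of \eqref{eq:limit} therefore gives the limit law of $\gamma_nr_{B_n}$. By \eqref{eq:main}, $(1+\kappa w_n)^{-1}\to(1+\kappa\widehat\nu(s))^{-1}$, that is, $w_n\to\widehat\nu(s)$.
\end{proof}

\section{Proofs of the results of Section \ref{sec:laws}}\label{app:C}

The invariance argument in the first proof, and the graph in the second, are those of \cite{BT25}.

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Let $Y:=[x_0]$. Integrating \eqref{eq:tel} over $\Omega$ gives $\int z^{\tau_0^A}\dd\mu=c_A(z)/(1-z)$. So Lemma \ref{lem:change} with $E=\Omega$ shows that $c_Y(z_n)\sim c_{B_m}(z_n)$ for every $m$. By \eqref{eq:cap}, it follows that $c_Y(z_n)/\mu(B_n)\to1/\kappa$. In terms of $Q_n(t):=\mu(Y\cap\{\gamma_nr_Y>t\})/\mu(B_n)$, this reads
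\[
\int_0^\infty e^{-st}Q_n(t)\dd t\longrightarrow\frac{s^{\alpha-1}}{\Gamma(1+\alpha)}\qquad(s>0).
\]
By the continuity theorem, $\int_0^tQ_n\to t^{1-\alpha}/(\Gamma(1+\alpha)\Gamma(2-\alpha))$ for $t>0$. These primitives are concave, so their derivatives converge too: $Q_n(t)\to\sigma t^{-\alpha}$. This includes $\alpha=1$, where $\sigma=0$.

Since $B_n\subset T^{-j}Y$ and $\mu$ is invariant, for $0<t<t'$ we get
\[
\nu(t,t')\le\liminf_n\mu_{B_n}(t<D_n<t')\le\lim_n\big(Q_n(t)-Q_n(t')\big)=\Pi_\alpha(t,t').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We may take $(a_n)$ positive and non-decreasing. We build a Markov chain whose excursions from $0$ have length $R$ and follow a fixed ray for their first $H$ letters. The pair $(H,R)$ is defined on the square $(0,1)^2$, with coordinates $(u,t)$ and Lebesgue measure $\mathbb P$.

\emph{The length.} Put $R(u):=a^\leftarrow(\sigma/u)$ for $u<1/2$, and $R(u):=1$ otherwise. Then $R$ is non-increasing and $\mathbb P(R>k)=\min(1/2,\sigma/a_k)$ for $k\ge1$. For each $u>0$,
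\begin{equation}\label{eq:psi}
\gamma(\eta)R(\eta u)\longrightarrow\psi(u):=(\sigma/u)^{1/\alpha}\qquad(\eta\downarrow0).
\end{equation}
The map $\psi$ sends Lebesgue measure on $(0,\infty)$ to $\Pi_\alpha$.

\emph{The height.} Let $g:(0,\infty)\to[0,1]$ be the density of $\nu|_{(0,\infty)}$ with respect to $\Pi_\alpha$. Define a probability density $g_n\le1$ as $g\circ\psi$ on $(0,n)$, the constant $1-\int_0^ng\circ\psi$ on $[n,n+1)$, and $0$ beyond. This constant tends to $\nu\{0\}$. For $n\ge2$, choose $\eta_n>0$ with $(n+1)\eta_n<\mathbb P(R>n)$ and $\eta_{n+1}\le\eta_n/n$, and put
\[
E_n:=\{(\eta_nu,t):u>0,\ 0<t<g_n(u)\}.
\]
Then $\mathbb P(E_n)=\eta_n$ and $E_n\subset\{R>n\}$.

Given $E_n$, the variable $\gamma(\eta_n)R$ has the law of $\gamma(\eta_n)R(\eta_nu)$ under $g_n(u)\dd u$. This law converges to $\nu$. Indeed, the part $u<n$ converges to $\nu|_{(0,\infty)}$, by \eqref{eq:psi} and dominated convergence. On $[n,n+1)$ the variable tends to $0$ uniformly, by \eqref{eq:psi} and monotonicity.

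Let $H$ be the largest $n$ such that $(u,t)\in E_n$, with $H:=1$ if there is none. Then $H\le R$. For $n\ge2$, the event $\{H\ge n\}=\bigcup_{k\ge n}E_k$ differs from $E_n$ by a set of measure $o(\eta_n)$. Consequently,
\begin{equation}\label{eq:goal}
\text{the law of }\gamma(\mathbb P(H\ge n))\,R\text{ given }\{H\ge n\}\text{ converges to }\nu .
\end{equation}

\emph{The chain.} Concatenate independent copies of the word
\[
0,\,1,\,\dots,\,H-1,\;-(R-H),\,\dots,\,-2,\,-1,
\]
whose negative part is empty when $H=R$. A non-negative letter determines the past of its word, and a negative letter determines the rest of its word. The concatenation is therefore a Markov chain, irreducible on the letters it visits. It is aperiodic because $\mathbb P(R=1)>0$, and null recurrent because $R<\infty$ and $\mathbb E[R]=\infty$.

Let $p$ be its transition matrix and $\pi$ its invariant vector, with $\pi_0=1$. The potential $\phi(y):=\log(\pi_{y_0}p(y_0,y_1)/\pi_{y_1})$ depends on two letters, so it is Walters. It is null recurrent with pressure $0$, and $\mu$ is the stationary Markov measure. On $[0]$ we have $\hT^k\one_{[0]}=p^k(0,0)$. Karamata's theorem, applied to the tail of $R$, gives
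\[
\sum_{k\ge0}e^{-tk}p^k(0,0)=\frac1{1-\mathbb E[e^{-tR}]}\sim\frac{a(1/t)}{\sigma\Gamma(1-\alpha)}=\Gamma(1+\alpha)\,a(1/t)\qquad(t\downarrow0).
\]
A second application shows that the normalizing sequence is equivalent to $(a_n)$.

Take $x=(0,1,2,\dots)$. Then $j=0$, the cylinder $B_n$ is the event $\{H\ge n\}$ for the first word, and $r_{[0]}=R$. So \eqref{eq:goal} is \eqref{eq:delay}.
\end{proof}

\end{document}
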